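# A short proof of the strong Piterbarg property for reflected fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be the stationary storage process fed by fractional Brownian motion with Hurst index $H>1/2$. Dębicki and Kosiński proved that, on a window of length $o(u^{(2H-1)/H})$, the infimum of $Q$, the value $Q(0)$ and the supremum of $Q$ exceed $u$ with asymptotically equal probabilities. We give a short proof by one Cameron–Martin shift, a tangent-line bound and a dyadic decomposition. The proof treats the infimum and the supremum together.

## 1. Introduction

Let $B$ be a two-sided fractional Brownian motion with $\operatorname{Var}B(t)=|t|^{2H}$, where $H\in(\frac12,1)$. Fix $c>0$ and put
$$Q(t)=\sup_{s\le t}\big(B(t)-B(s)-c(t-s)\big).$$
Write $\Psi$ for the standard normal tail, and set
$$\tau_0=\frac{H}{c(1-H)},\qquad A=\frac{\tau_0^{-H}}{1-H},\qquad a=\frac{1}{2\tau_0^{2H}},\qquad b=\frac{H(1-H)}{2\tau_0^{2}}.$$
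Let $\mathcal H=\lim_{S\to\infty}S^{-1}\,\mathbb E\exp\sup_{0\le t\le S}(\sqrt2B(t)-t^{2H})$ be Pickands' constant. Hüsler and Piterbarg [7] found the tail of the one-dimensional marginal: as $u\to\infty$,
$$\mathbb P(Q(0)>u)\sim\sqrt\pi\,a^{\frac1{2H}}b^{-\frac12}\,\mathcal H\,(Au^{1-H})^{\frac{1-H}{H}}\,\Psi(Au^{1-H}).\tag{1}$$

We prove the main theorem of Dębicki and Kosiński [3].

**Theorem.** *If $T=T(u)>0$ and $T(u)=o(u^{(2H-1)/H})$, then, as $u\to\infty$,*
$$\mathbb P\Big(\inf_{[0,T]}Q>u\Big)\sim\mathbb P(Q(0)>u)\sim\mathbb P\Big(\sup_{[0,T]}Q>u\Big).\tag{2}$$
*Hence all three probabilities are asymptotic to the right side of* (1).

**Previous proofs.** The second equivalence in (2) is due to Piterbarg [8], who used the double sum method. Albin and Samorodnitsky [1] introduced the name *strong Piterbarg property* and proved the property for heavy-tailed inputs.

The proof of the first equivalence in [3] establishes a Pickands lemma for general functionals of Gaussian fields. It then localises a two-parameter field, cuts its domain into blocks, and sums the block asymptotics using Bonferroni's inequality. It quotes (1), a double sum estimate from [8], and Piterbarg's theorem. Dębicki and Liu [4] extended the theorem to a wide class of Gaussian inputs and showed that the range of $T$ is optimal. Dębicki, Hashorva and Liu [2] developed uniform tail approximations for general homogeneous functionals. All proofs of the theorem that I know use Pickands lemmas and double sums.

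**What is new.** The contribution is the proof. It derives both equivalences in (2) from a single exponential moment bound, Lemma 1. It needs no Pickands lemma, localisation, double sum, weak convergence, or Gaussian comparison or concentration inequality, and it uses no result from [3] or [8].

The only result quoted from extreme value theory is the marginal formula (1), which [3] also quotes. For (2) we need only a mild regularity consequence of (1). The optional Section 4 obtains this regularity independently, so that (1) is needed only to identify the common value in (2). That section also gives a rate of convergence.

**Credit for ideas.** The reduction by self-similarity is standard; see [7, 8]. The plan of discarding a small local fluctuation and then using regularity of the tail appears in [1]. There the fluctuation can be bounded unconditionally, whereas here it must be bounded on the rare event itself. For another use of exponential changes of measure in Gaussian extremes, see Dieker and Yakir [5]. The dyadic decomposition is Kolmogorov's chaining.

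We use the Cameron–Martin formula in its simplest form. Let $G$ be a linear combination of values of $B$ with variance one, and let $m(t)=\operatorname{Cov}(G,B(t))$. Then, for every measurable set $S$ of paths,
$$\mathbb E\big[e^{G};\,B\in S\big]=e^{1/2}\,\mathbb P(B+m\in S).\tag{3}$$
Indeed, $\mathbb Ee^{G+L}=e^{1/2}\,\mathbb Ee^{L+\operatorname{Cov}(G,L)}$ for every linear combination $L$ of values of $B$, and this identifies the finite-dimensional distributions.

Below, $C$ and the constants in $O(\cdot)$ depend only on $H$ and may change from line to line.

## 2. Normalisation

The process $B(T)-B(T-\cdot)$ is again a fractional Brownian motion. Reversing time on $[0,T]$, we may therefore take
$$Q(t)=\sup_{r\ge0}\big(B(t+r)-B(t)-cr\big).$$
For $x,y>0$ define
$$M_{x,y}(t)=\sup_{r\ge0}\frac{B(t+r)-B(t)}{(1-H)x+Hyr},\qquad M=M_{1,1}.$$
These processes are stationary. Like $Q$, they are finite and continuous, because $B(t)/t\to0$ almost surely. Rescaling time by $x/y$ and using self-similarity gives
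$$\big(M_{x,y}(t)\big)_{t\ge0}\ \overset{d}{=}\ \left(\frac{M(ty/x)}{x^{1-H}y^H}\right)_{t\ge0}.\tag{4}$$

For a window length $h>0$, suppressed in the notation, put
$$q(v)=\mathbb P\Big(\inf_{[0,h]}M>v\Big),\qquad F(v)=\mathbb P(M(0)>v),\qquad p(v)=\mathbb P\Big(\sup_{[0,h]}M>v\Big).$$
Clearly $q\le F\le p$. Also $F\ge\Psi>0$, since $M(0)\ge B(1)$.

For $x=u/(1-H)$ and $y=c/H$, we have $Q(t)>u$ if and only if $M_{x,y}(t)>1$. By (4), the three probabilities in (2) are therefore $q(v)$, $F(v)$ and $p(v)$, with
$$v=Au^{1-H},\qquad h=\frac{T}{\tau_0u}.$$
Here $vh^H$ is a constant multiple of $T^Hu^{1-2H}$. So it suffices to prove that
$$q(v)\sim F(v)\sim p(v)\qquad\text{when } v\to\infty\text{ and } vh^H\to0.\tag{5}$$

By (1), $F(v)$ is asymptotic to a constant multiple of $v^{1/H-2}e^{-v^2/2}$. We use only the following two consequences:
$$F(v-z)\le Ce^{vz}F(v)\qquad\text{for } v\ge6,\ 0\le z\le3,\tag{6}$$
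$$F(v\pm z)\sim F(v)\qquad\text{when } v\to\infty\text{ and } vz\to0.\tag{7}$$

## 3. The proof

In both lemmas we assume that
$$v\ge6\qquad\text{and}\qquad v(2h)^H\le1-H.\tag{8}$$
In particular $2h\le1$. Put
$$Y(t)=B(t)-Hvt,\qquad \mathcal E=\Big\{\sup_{[0,h]}M>v\Big\},\qquad K(v)=\sup_{0\le w\le v}\frac{p(w)}{F(w)}.$$
Note that $K(v)\le1/F(v)<\infty$. We will see at the end that $K(v)$ stays bounded.

The first lemma controls the upward increments of $Y$ on the rare event $\mathcal E$. The idea is that tilting by an increment shifts $B$ by at most an affine function. The shift thus replaces one linear barrier by another, and (4) tells us the cost.

**Lemma 1.** *For $0\le s<t\le2h$,*
$$\mathbb E\left[\exp\frac{Y(t)-Y(s)}{(t-s)^H};\ \mathcal E\right]\le CK(v)F(v).$$

*Proof.* Let $G=(B(t)-B(s))/(t-s)^H$ and $\kappa=(t-s)^{1-H}\le(2h)^{1-H}\le1$. The exponent in the lemma equals $G-Hv\kappa$. Let $m=\operatorname{Cov}(G,B(\cdot))$, and write $\phi(\theta)=\operatorname{sgn}(\theta)|\theta|^{2H-1}$. For $\alpha\in[0,h]$ and $r\ge0$, the covariance formula for $B$ gives
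$$m(\alpha+r)-m(\alpha)=\frac{H}{(t-s)^H}\int_s^t\big[\phi(\theta-\alpha)+\phi(\alpha+r-\theta)\big]\,d\theta .$$
The integrand is at most $(2h)^{2H-1}+r^{2H-1}$. For $\theta\ge\alpha$ this holds because $\phi$ is increasing, and for $\theta<\alpha$ because $\phi$ is subadditive on $[0,\infty)$.

Now use (8), and bound the concave function $r^{2H-1}$ by its tangent at $r=1$:
$$\begin{aligned}
m(\alpha+r)-m(\alpha)&\le(2h)^H+H\kappa\,r^{2H-1}\\
&\le\frac{1-H}{v}+H\kappa\big(2-2H+(2H-1)r\big)\\
&=(1-H)(v-x)+H(v-y)r,
\end{aligned}$$
where
$$x=v-2H\kappa-\frac1v,\qquad y=v-(2H-1)\kappa .$$
So if the increment of $B+m$ over $[\alpha,\alpha+r]$ exceeds $(1-H)v+Hvr$, then that of $B$ exceeds $(1-H)x+Hyr$. By (3) and (4),
$$\mathbb E[e^G;\mathcal E]\le e^{1/2}\,\mathbb P\Big(\sup_{[0,h]}M_{x,y}>1\Big)=e^{1/2}\,\mathbb P\Big(\sup_{[0,hy/x]}M>w\Big),\qquad w=x^{1-H}y^H.$$

We have $v-3\le x\le w\le y\le v$, so $y/x\le2$. By stationarity, the last probability is at most $2p(w)\le2K(v)F(w)$. Taylor's formula at $(v,v)$ gives
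$$w=(1-H)x+Hy+O(1/v)=v-H\kappa+O(1/v).$$
Hence (6) yields $F(w)\le Ce^{Hv\kappa}F(v)$. Therefore $\mathbb E[e^{G-Hv\kappa};\mathcal E]\le CK(v)F(v)$. $\square$

**Lemma 2.** *For $0<z\le1$,*
$$p(v)\le q(v-z)+C\,\frac{h^H}{z}\,K(v)F(v).$$

*Proof.* Let $D=\max_{0\le s\le t\le2h}(Y(t)-Y(s))$ be the largest rise of $Y$ on $[0,2h]$.

Suppose that $\mathcal E$ occurs and $D\le(1-H)z$. By the definition of $\mathcal E$, there are $\alpha\in[0,h]$ and $\beta\ge\alpha$ with $Y(\beta)-Y(\alpha)>(1-H)v$. This rise exceeds $D$, so $\beta>2h$. For every $t\in[h,2h]$ we have $Y(t)-Y(\alpha)\le D$, and so $Y(\beta)-Y(t)>(1-H)(v-z)$. Thus
$$B(\beta)-B(t)>(1-H)(v-z)+Hv(\beta-t),$$
which implies $M(t)>v-z$ throughout $[h,2h]$. Stationarity and Markov's inequality now give
$$p(v)\le q(v-z)+\frac{\mathbb E[D;\mathcal E]}{(1-H)z}.\tag{9}$$

It remains to bound $\mathbb E[D;\mathcal E]$. For $n\ge0$, divide $[0,2h]$ into $2^n$ intervals of length $\delta_n=2h\,2^{-n}$. Write the increments of $Y$ over these intervals as $\delta_n^H\xi_{n,k}$, for $1\le k\le2^n$. An interval with dyadic endpoints splits into dyadic intervals, at most two from each generation. By continuity of $Y$ and the inequality $\xi^+\le n+e^{\xi-n}$,
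$$D\le2\sum_{n\ge0}\delta_n^H\max_k\xi_{n,k}^+\le2\sum_{n\ge0}\delta_n^H\Big(n+e^{-n}\sum_{k=1}^{2^n}e^{\xi_{n,k}}\Big).$$
Lemma 1 and the bound $\mathbb P(\mathcal E)\le K(v)F(v)$ give
$$\mathbb E[D;\mathcal E]\le2K(v)F(v)\sum_{n\ge0}\delta_n^H\big(n+C(2/e)^n\big)\le Ch^HK(v)F(v).$$
Substitute this into (9). $\square$

**Proof of the Theorem.** We first bound $K(v)$, assuming (8). If $6\le w\le v$, then (8) also holds with $w$ in place of $v$. Apply Lemma 2 at level $w$ with $z=1/w$. Using $q\le F$ and (6), we get
$$\frac{p(w)}{F(w)}\le C+Cvh^HK(v).$$
For $0\le w\le6$ the ratio is at most $1/F(6)$. Taking the supremum over $w$ gives
$$K(v)\le C_0+C_0\,vh^HK(v),$$
with $C_0$ depending only on $H$. Since $K(v)$ is finite, it follows that $K(v)\le2C_0$ whenever $vh^H\le1/(2C_0)$.

Now let $v\to\infty$ and $\varepsilon:=(vh^H)^{1/2}\to0$. Take $z=\varepsilon/v$, so that $h^H/z=\varepsilon$. Eventually (8) and the bound on $K$ hold at both levels $v$ and $v+z$. Lemma 2 at these two levels, together with $q\le F\le p$, gives
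$$(1-C\varepsilon)F(v+z)\le q(v)\le p(v)\le F(v-z)+C\varepsilon F(v).\tag{10}$$
Since $vz=\varepsilon\to0$, both ends are asymptotic to $F(v)$ by (7). This proves (5), and hence (2). The explicit asymptotic formula then follows from (1). $\blacksquare$

## 4. Complement: the equivalences do not depend on (1)

This section is not needed for the proof above. It derives (6) and (7) from convexity, without (1).

Let $\Phi=1-\Psi$. We use the following standard consequence of Ehrhard's inequality [6]: if $X$ is the almost surely finite supremum of a separable centred Gaussian process, then $v\mapsto\Phi^{-1}(\mathbb P(X\le v))$ is concave.

Thus $F=\Psi\circ g$ with $g$ concave and nondecreasing. Since $F\ge\Psi$, we have $g(v)\le v$. Choose $\mu>0$ with $F(\mu)\le\frac12$, so that $g(\mu)\ge0$. Concavity gives $g'(v)\le v/(v-\mu)$ for almost every $v>\mu$. The Mills ratio bound $-\Psi'(x)/\Psi(x)\le x+1$, valid for $x\ge0$, then yields
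$$-(\log F)'(v)\le\frac{(v+1)v}{v-\mu}\le v+C\qquad\text{for almost every } v\ge2\mu .$$
As $\log F$ is locally Lipschitz on this range, integration gives
$$1\le\frac{F(v-z)}{F(v)}\le e^{(v+C)z}\qquad(z\ge0,\ v-z\ge2\mu).$$
This implies (6) and (7). So (2) can be proved without any result from Pickands' theory.

Inserting the last bound in (10) also gives $p(v)/q(v)=1+O(\varepsilon)$. That is, under the hypotheses of the Theorem, there is a constant $C_{H,c}$ such that, for all large $u$,
$$1\le\frac{\mathbb P(\sup_{[0,T]}Q>u)}{\mathbb P(\inf_{[0,T]}Q>u)}\le1+C_{H,c}\left(\frac{T^H}{u^{2H-1}}\right)^{1/2}.$$

## References

1. J. M. P. Albin and G. Samorodnitsky, *On overload in a storage model, with a self-similar and infinitely divisible input*, Ann. Appl. Probab. 14 (2004), 820–844. arXiv:math/0405291.
2. K. Dębicki, E. Hashorva and P. Liu, *Uniform tail approximation of homogenous functionals of Gaussian fields*, Adv. Appl. Probab. 49 (2017), 1037–1066. arXiv:1607.01430.
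3. K. Dębicki and K. M. Kosiński, *On the infimum attained by the reflected fractional Brownian motion*, Extremes 17 (2014), 431–446. arXiv:1310.1496.
4. K. Dębicki and P. Liu, *Extremes of stationary Gaussian storage models*, Extremes 19 (2016), 273–302. arXiv:1506.05821.
5. A. B. Dieker and B. Yakir, *On asymptotic constants in the theory of extremes for Gaussian processes*, Bernoulli 20 (2014), 1600–1619. arXiv:1206.5840.
6. A. Ehrhard, *Symétrisation dans l'espace de Gauss*, Math. Scand. 53 (1983), 281–301.
7. J. Hüsler and V. Piterbarg, *Extremes of a certain class of Gaussian processes*, Stochastic Process. Appl. 83 (1999), 257–271.
8. V. I. Piterbarg, *Large deviations of a storage process with fractional Brownian motion as input*, Extremes 4 (2001), 147–164.
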